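\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\F}{\mathbb F}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Differential uniformity beyond generic polynomials]{Differential uniformity and higher order derivatives beyond generic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In suitable degrees, most polynomials over a large field $\F_{2^n}$ are known to have maximal differential uniformity of order one and two. We prove a theorem about individual polynomials, valid in every order $r$ and in every degree, even or odd, outside an explicit set with $O((\log M)^{r+3})$ elements up to $M$. Under two necessary conditions, the Galois group of the generic $r$-th derivative, of degree $2^rd$, contains the commutator subgroup of $(\mathbb Z/2\mathbb Z)^r\wr\Sym_d$. Over large fields, the differential uniformity of order $r$ is then at least $2^r(d-2)$, and the values of the derivatives follow a Poisson law up to a small explicit error.
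\end{abstract}

\maketitle

\noindent
{\bf Keywords}: Differential uniformity, higher order derivatives, monodromy groups, Airy sheaves, Chebotarev density theorem.

\medskip
\noindent
{\bf Mathematics Subject Classification}: 11T06, 11T23, 11T71, 20B20, 94A60.

\section{Introduction}

Let $q=2^n$ and $f\in\F_q[x]$, and write $D_\alpha f(x)=f(x+\alpha)+f(x)$. The differential uniformity of order $r$ of $f$ is
$$\delta^r(f):=\max\sharp\{x\in\F_q\mid D_{\alpha_1}\cdots D_{\alpha_r}f(x)=\beta\},$$
where $\beta\in\F_q$ and $\alpha_1,\ldots,\alpha_r\in\F_q$ are linearly independent over $\F_2$. For $r=1$ this is Nyberg's measure $\delta(f)$ of resistance to differential cryptanalysis \cite{Nyberg}. Higher order derivatives come from Lai \cite{Lai}, who asked that their values be evenly spread.

Voloch \cite{Voloch} showed that $\delta(f)$ is as large as the degree allows for most $f$ of a given degree $m\equiv0,3\pmod4$, when $n$ is large. Aubry and Herbaut \cite{AH} obtained the same conclusion for $\delta^2(f)$ when $m\equiv0,1,2,7\pmod8$. A density theorem does not tell how a given polynomial behaves, and later work has addressed this question for $r=1$. Aubry, Herbaut and Voloch \cite{AHV} treated all polynomials in certain degrees $m\equiv3\pmod4$. In even degree, Aubry, Herbaut and Issa treated certain degrees $2^e(2^s+1)$ when the second coefficient is non-zero \cite{AHI}, and certain trinomials \cite{AHI2}. These papers rest on finding a derivative associated with a Morse polynomial. Many polynomials have no such derivative: those of $x^{38}+x^3$, for example, have no critical point at all.

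\bigskip
Our purpose is to settle the question in every order and in almost every degree. Call an integer \emph{special} if it is zero or if its odd part has one of the forms
$$2^s+1,\qquad 2^s-1,\qquad \frac{2^{sN}+1}{2^s+1}\qquad(s\geqslant1,\ N\text{ odd}).$$
Let $2^rd$ be the degree of the generic $r$-th derivative of $f$. Assume that the degree of the generic $(r-1)$-th derivative is not special; for $r=1$ this is the degree of $f$. Assume also that $f$ is \emph{$r$-reduced}, which rules out two obvious ways of composing with an additive polynomial (Definition \ref{def:reduced}). We prove (Theorem \ref{thm:monodromy}) that the Galois group of the generic $r$-th derivative then contains the commutator subgroup of $(\mathbb Z/2\mathbb Z)^r\wr\Sym_d$. We deduce (Theorem \ref{thm:main}) that, for $q$ large in terms of $\deg f$,
$$\delta^r(f)\geqslant2^r(d-2),$$
and that $\delta^r(f)\geqslant 2^rd$ if $f$ is defined over a subfield of even index. The numbers of solutions have, up to a small error, the Poisson distribution familiar from random functions \cite{DR}. In particular, for $r=1$,
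$$\delta(f)\in\{2d-4,\ 2d-2,\ 2d\}.$$
For $r=2$ and $m\equiv7\pmod8$, we also show that the conclusion of \cite{AH} holds for \emph{every} polynomial of degree $m$, unless $m$ has the form $2^s-1$ or $(4^s+5)/3$ (Theorem \ref{thm:seven}).

Being reduced is necessary for the conclusion on the Galois group. Some condition on the degree is necessary too. The Gold monomials $x^{2^s+1}$ and the Kasami monomials $x^{4^s-2^s+1}$ have $\delta(f)=2$ for infinitely many $n$. For $f=x^{2^s-1}$, the solutions of $D_1f(x)=\beta$ form, together with $0$ and $1$, a vector space over $\F_2$. We prove nothing in special degrees, which include those of \cite{AHI}.

\bigskip
We keep Voloch's use of the Chebotarev theorem, but compute the Galois group differently. Rojas-Le\'on \cite{RL} observed that the monodromy of the sums $\sum_x(-1)^{\Tr(x^m+\xi x)}$, through results of \v Such \cite{Such}, governs the irreducibility of the curve attached to $x^m$ in the theory of APN functions. Katz and Tiep \cite{KT} determined when this monodromy is finite, and Garc\'ia-Cort\'es and Rojas-Le\'on \cite{GR} related the finiteness for a polynomial to that for its leading term. We build on these results, and on the study of polynomial monodromy through inertia at infinity in the manner of Guralnick and Saxl \cite{GS}. The proof depends on the classification of finite simple groups. It is organized as follows.

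\medskip
- Section \ref{sec:associated} attaches to $f$ a polynomial $g$ of degree $d$ and gives criteria for $f$ to be reduced (Lemma \ref{lem:criteria}).

\medskip
- In Section \ref{sec:sums}, exponential sums show that for $r=1$ the monodromy group of $g$ is doubly transitive (Proposition \ref{prop:twotransitive}).

\medskip
- In Section \ref{sec:monomials}, we prove that this group contains the alternating group $\Alt_d$ when $f$ is a monomial of odd degree (Proposition \ref{prop:monomial}).

\medskip
- Section \ref{sec:even} passes to arbitrary polynomials (Proposition \ref{prop:alternating}). The difficulty lies in even degree, where $g$ becomes inseparable as $f$ degenerates to its leading term.

\medskip
- Section \ref{sec:higher} treats the derivatives of all orders (Theorem \ref{thm:monodromy}).

\medskip
- Section \ref{sec:main} contains the main theorem, and Section \ref{sec:seven} the application to the degrees $m\equiv7\pmod8$.

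\bigskip
Throughout, $k$ is an algebraically closed field of characteristic $2$, and a polynomial over $\F_q$ is viewed over $k=\overline\F_q$ when needed. For an integer $j\geqslant0$, we write $\wt(j)$ for the number of ones in its binary expansion, and $j^{(r)}$ for the integer obtained by erasing the $r$ lowest ones. Thus $j^{(r)}=0$ if $\wt(j)\leqslant r$. A non-special integer has weight at least $3$ and odd part at least $19$.

\section{The associated polynomial and reduced polynomials}\label{sec:associated}

Let $a_1,\ldots,a_r$ be indeterminates and $K=k(a_1,\ldots,a_r)$. Let $V$ be the $\F_2$-span of $a_1,\ldots,a_r$, and $W$ that of $a_1,\ldots,a_{r-1}$. For $f\in k[x]$ of degree $m$, put
$$D_Vf(x)=D_{a_1}\cdots D_{a_r}f(x)=\sum_{v\in V}f(x+v),\qquad T_V(x)=\prod_{v\in V}(x+v),$$
and define $D_Wf$ and $T_W$ likewise. We denote by $\mu$ the degree of $D_Wf$ in $x$.

\begin{proposition}\label{prop:g}
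There is a unique $g\in k[a_1,\ldots,a_r][u]$ such that $D_Vf(x)=g(T_V(x))$. Its degree $d$ in $u$ satisfies $2^rd=\max j^{(r)}$, where $j$ runs over the exponents occurring in $f$.
\end{proposition}

\begin{proof}
The polynomials invariant under translation by $V$ are the polynomials in $T_V$, which gives $g$. We have
$$D_Vx^j=\sum_i\binom ji\Bigl(\sum_{v\in V}v^i\Bigr)x^{j-i},$$
and $\binom ji$ is odd exactly when the binary ones of $i$ are among those of $j$. The inner sum vanishes if $\wt(i)<r$. If $i$ is the sum of distinct powers $2^{i_1},\ldots,2^{i_r}$, it equals $\det(a_l^{2^{i_s}})\ne0$. So $D_Vx^j$ has degree $j^{(r)}$ in $x$ if $\wt(j)\geqslant r$, and is zero otherwise. It is homogeneous of degree $j$ in $(x,a_1,\ldots,a_r)$, so different exponents do not cancel.
\end{proof}

In particular $m^{(r-1)}\leqslant\mu\leqslant m$. We call $m$ \emph{$r$-admissible} if the interval $[m^{(r-1)},m]$ contains no special integer. Then $\mu$ is non-special for every $f$ of degree $m$.

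\begin{lemma}
Only $O_r((\log M)^{r+3})$ integers $m\leqslant M$ fail to be $r$-admissible.
\end{lemma}

\begin{proof}
There are $O((\log M)^3)$ special integers up to $M$. If one of them lies in $[m^{(r-1)},m]$, then $m^{(r-1)}$ is one of its $O(\log M)$ binary truncations. Finally $m$ is recovered from $m^{(r-1)}$ by inserting at most $r-1$ ones.
\end{proof}

\begin{definition}\label{def:reduced}
The polynomial $f$ is \emph{$r$-reduced} if the following two conditions hold.

(L) $D_Vf$ is not of the form $h^2+\lambda h$ with $h\in\overline K[x]$ and $\lambda\in\overline K$.

(R) $D_cD_Wf$ is non-constant in $x$ for every $c\notin W$ that is algebraic over $k(a_1,\ldots,a_{r-1})$.
\end{definition}

Condition (L) with $\lambda=0$ says that $g$ is separable. For $r=1$, condition (R) says that $f$ is not the sum of an affine polynomial and a polynomial in $x^2+cx$ with $c\ne0$.

\begin{lemma}\label{lem:criteria}
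Suppose that $\mu$ is not special. Then $f$ is $r$-reduced if $d$ is odd, or if $m$ is odd and $r\leqslant2$.
\end{lemma}

\begin{proof}
If (L) fails, then $(D_Vf)'=\lambda h'$ has degree less than $2^{r-1}d$.

Suppose $d$ is odd. As $\wt(\mu)\geqslant3$, we have $d>1$. The derivative $(D_Vf)'$ has degree $2^r(d-1)$, so (L) holds. If (R) failed, $D_Vf$ would be invariant under the $2^{r+1}$ translations by $V+\F_2c$, and $d$ would be even.

Suppose $m$ is odd and $r\leqslant2$. Then $\mu=m^{(r-1)}$, so $\wt(m)\geqslant r+2$. Hence $D_Vf'$ has degree at least $m^{(r+1)}>m/2$, which gives (L). Condition (R) is clear for $r=1$.

Let $r=2$ and suppose that $D_cD_{a_1}f$ is constant. Take an absolute value on $\overline{k(a_1)}$, trivial on $k$, with $|a_1|>1$. Write the span of $a_1,c$ as $A\cdot\langle1,\gamma\rangle$, where $|A|>1$ and either $0<|\gamma|<1$, or $|\gamma|=1$ with residue $\bar\gamma\notin\F_2$. Replace $x$ by $Ax$ and divide by $A^m$. In the first case, dividing by $\gamma$ and reducing shows that $D_1x^{m-1}$ is constant, which is false. In the second case $D_1D_{\bar\gamma}x^m$ is constant. Let $1,2^s,2^{s'}$ be three binary digits of $m$. Since $\wt(m)\geqslant4$, the sum $\sum_{v\in\langle1,\bar\gamma\rangle}v^j$ vanishes for $j=1+2^s$, $1+2^{s'}$ and $1+2^s+2^{s'}$. The first two equations give $\bar\gamma^{2^s}=\bar\gamma^{2^{s'}}=\bar\gamma$. The third then reads $\bar\gamma^2+\bar\gamma=0$, a contradiction.
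\end{proof}

For example, if $r=1$, if $4$ divides $m$, and if the coefficient of $x^{m-1}$ is non-zero, then $d=(m-2)/2$ is odd.

\section{Exponential sums and double transitivity}\label{sec:sums}

In Sections \ref{sec:sums}--\ref{sec:even} we take $r=1$ and write $a=a_1$. Thus $D_af(x)=g(x^2+ax)$, and we write $g_a$ when the dependence on $a$ matters. We denote by $G\subset\Sym_d$ the Galois group of $g(u)-t$ over $k(a,t)$.

Let $F\in\overline\F_2[x]$ have odd degree at least $3$. Its \emph{Airy sheaf} $\cA$ is the Fourier transform of the Artin--Schreier sheaf $\mathcal L_{\psi(F)}$. It is lisse on the affine line, geometrically irreducible of rank $\deg F-1$, and pure of weight $1$. Its slopes at infinity are at most $3/2$. Its stalk at $\xi$ is the $H^1$ of the curve $y^2+y=F(x)+\xi x$, so it is symplectically self-dual up to a Tate twist. We use two known results.

\begin{theorem}[\v Such {\cite[Propositions 11.1 and 11.7]{Such}}; see also {\cite[\S4]{RL}}]\label{thm:such}
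One of the following holds.

(a) The geometric monodromy group of $\cA$ is finite.

(b) Geometrically, $\cA\otimes\mathcal L_{\psi(c\xi)}\simeq\cA$ for some $c\ne0$.

(c) The identity component of the geometric monodromy group is the symplectic group in its standard representation, or $E_7$ in its representation of dimension $56$.
\end{theorem}

\begin{theorem}[Katz--Tiep]\label{thm:KT}
Let $m_0$ be odd and non-special. There exist $w\geqslant1$ and integers $1\leqslant u,v<2^w$ such that
$$v\equiv m_0u\pmod{2^w-1}\qquad\text{and}\qquad\wt(v)>\wt(u)+w/2.$$
\end{theorem}

Indeed, the Airy sheaf of $x^{m_0}$ has infinite monodromy by \cite[Theorem 10.2.6]{KT}, and the statement is the numerical form of this fact given by \cite[Theorem 1]{RL}.

For $f\in\F_q[x]$ and $b,\xi\in\F_q$, put $S(b,\xi)=\sum_{x\in\F_q}(-1)^{\Tr(bf(x)+\xi x)}$, where $\Tr$ is the trace to $\F_2$. The next lemma is a variant of \cite[Proposition 3]{GR}. Our proof uses the degree bound of Canteaut and Videau \cite{CV}.

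\begin{lemma}\label{lem:divisibility}
Let $f\in\F_{q_0}[x]$ have non-special degree $m$, and let $B\subset\overline\F_2$ be finite. There exist a power $q=2^n$ of $q_0$, $b\in\F_q\setminus B$ and $\xi\in\F_q$ such that $2^{\lceil n/2\rceil}$ does not divide $S(b,\xi)$.
\end{lemma}

\begin{proof}
Suppose not, fix $q$ and put $l=\lceil n/2\rceil$. Choose an $\F_2$-subspace $H\subset\F_q$ of codimension at most $\sharp B$ containing no non-zero element of $B$. Then $2^l$ divides $S(b,\xi)$ for all $b\in H$ and all $\xi$. For a subspace $E\subset\F_q$ of dimension $i$, we have
$$\sum_{x\in E}(-1)^{\Tr(bf(x))}=2^{i-n}\sum_{\xi\in E^\perp}S(b,\xi).$$
Let $b_1,\ldots,b_j\in H$ and expand $\prod_s\frac12\bigl(1-(-1)^{\Tr(b_sf(x))}\bigr)$. We find that the Boolean function $\prod_s\Tr(b_sf(x))$ has even weight on $E$ whenever $i>n-l+j$. So its algebraic degree is at most $n/2+j$.

Complete a basis of $H$ to a basis of $\F_q$. For $U\geqslant1$, the function $y^U$ is a linear combination of products of at most $\wt(U)$ distinct forms $\Tr(\beta y)$, with $\beta$ in this basis. Each $\Tr(\beta f(x))$ has algebraic degree at most $\log_2(m+1)$. Hence $f^U$ has algebraic degree at most $n/2+\wt(U)+O(1)$, with a constant independent of $n$ and $U$. If $mU<q$, the leading term of $f^U$ shows that this degree is at least $\wt(mU)$. Writing $m_0$ for the odd part of $m$, we obtain
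\begin{equation}\label{eq:weights}
\wt(m_0U)-\wt(U)\leqslant n/2+O(1)\qquad\text{whenever }mU<2^n.
\end{equation}

Take $w,u,v$ from Theorem \ref{thm:KT} and write $m_0u=v+c(2^w-1)$ with $c\geqslant0$. For large $J$, put $R=(2^{Jw}-1)/(2^w-1)$ and $U=uR$. Then $\wt(U)=J\wt(u)$ and
$$m_0U=c\,2^{Jw}+(vR-c).$$
The integer $vR$ consists of $J$ copies of the non-zero block $v$, and subtracting $c$ changes only $O(1)$ of them. So the left side of \eqref{eq:weights} is at least $J(w+1)/2-O(1)$. We may choose $n=Jw+O(1)$, which gives a contradiction as $J\to\infty$.
\end{proof}

\begin{proposition}\label{prop:twotransitive}
If $f\in k[x]$ is $1$-reduced and has non-special degree, then $G$ is doubly transitive.
\end{proposition}

\begin{proof}
Let $Y\subset\mathbb A^3$ be the surface $g_a(u)=g_a(u')$. It contains the planes $a=0$ and $u=u'$. As $g$ is separable, it suffices to prove that $Y$ has at most three irreducible components. For a given degree, the hypothesis and this conclusion are constructible conditions on $f$, defined over $\F_2$. So we may assume that $k=\overline\F_2$, that $f\in\F_{q_0}[x]$ and that $f(0)=0$.

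For $b\in k^*$, write $bf=F_b+h^2+h$, where $F_b$ contains only monomials of odd degree. The coefficients of $F_b$ are polynomials in a fixed $2$-power root of $b$. We have $\deg F_b\geqslant3$, since otherwise $bD_af+(D_ah)^2+D_ah$ would be constant in $x$, contrary to (L). Let $\cA_b$ be the Airy sheaf of $F_b$. We claim that it satisfies (c) of Theorem \ref{thm:such} for all but finitely many $b$.

Suppose that (a) holds for infinitely many $b$. For these $b$, all the curves $y^2+y=F_b(x)+\xi x$ are supersingular \cite[Theorem 8.14.4]{ESDE}. Let $B$ be the finite set where $\deg F_b$ is not maximal. For $b\notin B$ the curves form a smooth family, after a purely inseparable base change, and the supersingular locus is closed \cite{Slope}. It contains infinitely many lines $b=\mathrm{const}$, so it is the whole base. Then $2^{\lceil n/2\rceil}$ divides all the sums $S(b,\xi)$ with $b\notin B$, contrary to Lemma \ref{lem:divisibility}.

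If (b) holds, Fourier inversion shows that $bD_cf$ is of the form $h^2+h$ for some $c\ne0$. The set of such pairs $(b,c)\in k^*\times k^*$ is constructible. Only finitely many $c$ occur, since otherwise the generic value would occur, contrary to (L). For each of them $D_cf$ is non-constant by (R). Reducing $bD_cf$ to odd monomials as above, we get coefficients which are polynomials in a root of $b$, not all zero. So only finitely many $b$ occur, and the claim follows.

Now let $q$ be a power of $q_0$, and put
$$\Sigma(b,\xi)=\sum_{a,u\in\F_q}(-1)^{\Tr(bg_a(u)+\xi a)},\qquad\text{so that}\qquad\sharp Y(\F_q)=q^{-2}\sum_{b,\xi\in\F_q}\Sigma(b,\xi)^2.$$
The terms with $b=0$ contribute $q^2$ to $\sharp Y(\F_q)$. Let $b\ne0$. The pairs $(a,u)$ parametrize the effective divisors $x^2+ax+u=0$ of degree $2$ on the affine line. Thus $\Sigma(b,\xi)$ is the coefficient of degree $2$ in the $L$-function of $\mathcal L_{\psi(F_b+\xi x)}$, that is, the trace of Frobenius on $\Lambda^2\cA_b$ at $\xi$. In particular $\Sigma(b,\xi)=O(q)$, and the exceptional values of $b$ contribute $O(q)$.

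In case (c), $\Lambda^2\cA_b$ is geometrically a sum of at most two non-isomorphic irreducible sheaves. For $E_7$ their ranks are $1$ and $1539$. So the $H^2_c$ of its tensor square has dimension at most $2$. The $H^1_c$ has dimension bounded in terms of $m$, by the Euler--Poincar\'e formula. Deligne's theorem \cite{Deligne} gives
$$\sum_\xi\Sigma(b,\xi)^2\leqslant2q^3+O(q^{5/2}),$$
uniformly in $b$. Therefore $\sharp Y(\F_q)\leqslant3q^2+O(q^{3/2})$, and the Lang--Weil estimate finishes the proof.
\end{proof}

\section{Monodromy groups and monomials}\label{sec:monomials}

A doubly transitive group of degree $d$ which does not contain $\Alt_d$ is of one of the following types \cite[\S7.7]{DM}.
\begin{enumerate}
\item It is affine, and $d$ is a prime power.
\item It lies between $\mathrm{PSL}_N(\ell)$ and $\PGaL_N(\ell)$, and $d=(\ell^N-1)/(\ell-1)$.
\item It is $\Sp_{2N}(2)$ with $N\geqslant3$, and $d=2^{N-1}(2^N\pm1)$.
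\item It is of unitary or Ree type with $d=\ell^3+1$, or of Suzuki type with $d$ odd.
\item Its socle is $\mathrm{PSL}_2(11)$, $\Alt_7$, a Mathieu group, $\mathrm{HS}$ or $\mathrm{Co}_3$, and $d$ is one of $11$, $12$, $15$, $22$, $23$, $24$, $176$, $276$.
\end{enumerate}
The next lemma is a special case of \cite{GM}; see also \cite[Corollary 3]{BG}.

\begin{lemma}[Guralnick--Magaard]\label{lem:GM}
If a doubly transitive group of degree $d$ has a non-trivial element moving fewer than $d/2$ points, then it contains $\Alt_d$, or it is $\Sp_{2N}(2)$ with $d=2^{N-1}(2^N-1)$ and $N\geqslant3$.
\end{lemma}

We recall some facts on ramification \cite{Serre}. Let $g\in k[u]$ be separable of degree $d=2^\kappa\nu$, with $\nu$ odd. The orbits of an inertia group have the ramification indices as their lengths. The inertia group $I$ at infinity is therefore transitive. It has a normal Sylow $2$-subgroup, with cyclic quotient.

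Let $E_0=k((1/t))$ and $E=k((1/u))$, and let $E_\nu\subset E$ be the tame extension of $E_0$ of degree $\nu$. For a finite separable extension of such fields, let $\Sw$ denote the Swan conductor of its permutation representation. It equals the different exponent, minus the degree, plus one. The Riemann--Hurwitz formula and the transitivity of the different give
\begin{equation}\label{eq:swan}
\Sw(E/E_\nu)=\Sw(E/E_0)=d-1-\deg g'.
\end{equation}

\begin{lemma}\label{lem:projective}
Suppose that the monodromy group of $g$ is contained in $\PGaL_N(\ell)$, acting on the points of the projective space, and that $d\notin\{4,6,8,10,12,24,40\}$. Then $\deg g'=\nu-1$.
\end{lemma}

\begin{proof}
The preimage of $I$ in $\Gamma\mathrm L_N(\ell)$ is solvable and transitive on non-zero vectors. By Huppert's theorem \cite{Huppert}, it embeds in $\Gamma\mathrm L_1(\ell^N)$ unless $\ell^N\in\{3^2,5^2,7^2,11^2,23^2,3^4\}$. These cases give the excluded degrees. So $I$ is metacyclic, and has a normal $2$-complement. Thus $I$ is the direct product of a $2$-group and a group of odd order.

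It follows that $E=E_\nu E'$, where $E'/E_0$ has degree $2^\kappa$ and its Galois closure has a $2$-group as Galois group. All the slopes of a non-trivial irreducible representation of this $2$-group are at least $1$, so $\Sw(E'/E_0)\geqslant2^\kappa-1$. By \eqref{eq:swan},
$$\nu\Sw(E'/E_0)=d-1-\deg g'<2^\kappa\nu.$$
Hence $\Sw(E'/E_0)=2^\kappa-1$ and $\deg g'=\nu-1$.
\end{proof}

For odd $m\geqslant3$, define $g_{[m]}\in\F_2[u]$ by
$$g_{[m]}(x^2+x)=P(x):=x^m+(x+1)^m.$$
It is monic of degree $(m-1)/2$. Its roots are simple: they are the $\zeta/(1+\zeta)^2$, where $\zeta^m=1$ and $\zeta\ne1$, up to inversion of $\zeta$. Write $m-1=Q\nu$ with $Q=2^s$ and $\nu$ odd. Then $P'=(x^\nu+(x+1)^\nu)^Q$, so
\begin{equation}\label{eq:degder}
\deg g_{[m]}'=Q(\nu-1)/2.
\end{equation}

\begin{proposition}\label{prop:monomial}
If $m$ is odd and non-special, the monodromy group of $g_{[m]}$ over $k$ contains $\Alt_d$, where $d=(m-1)/2$.
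\end{proposition}

\begin{proof}
By homogeneity, this group is the group $G$ attached to $f=x^m$. It is doubly transitive by Lemma \ref{lem:criteria} and Proposition \ref{prop:twotransitive}. Suppose that it does not contain $\Alt_d$. We have $d=Q\nu/2$ and $\nu\geqslant3$.

The critical points of $P$ are the $\xi=1/(1+\zeta)$ with $\zeta^\nu=1$, $\zeta\ne1$. The map $x\mapsto x^2+x$ is unramified at finite points, and sends them to the $(\nu-1)/2$ critical points of $g_{[m]}$. At such a point,
\begin{equation}\label{eq:local}
P(\xi+y)=\xi^{Q\nu}\Bigl(1+\frac{(\xi+\xi^Q)y^Q+y^{Q+1}}{(\xi^2+\xi)^Q}\Bigr)+O(y^{2Q}).
\end{equation}
So the ramification index is $Q$ if $\xi\notin\F_Q$, and $Q+1$ if $\xi\in\F_Q$. The second case concerns at most $Q/2-1$ critical points of $g_{[m]}$. The indices of all its critical points therefore add up to at most $d-1$.

If there are two finite branch points or more, one of the inertia groups moves fewer than $d/2$ points. Lemma \ref{lem:GM} then gives $\nu=Q-1$. So $m=Q^2-Q+1$, which is special.

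Hence there is a single finite branch point, and $(1+\zeta)^\nu$ takes a single value $c$. This means that
$$(1+X)^{\nu+1}+c(1+X)=(X+\gamma)(X^\nu+1)$$
for some $\gamma$. Since $(1+X)^{\nu+1}$ is a square, it must equal $X^{\nu+1}+1$. Therefore $\nu=2^\rho-1$ with $\rho\geqslant2$. As $m$ is not special, $s\geqslant2$ and $s\ne\rho$. We now go through the list with $d=2^{s-1}(2^\rho-1)$.

Types (1) and (3), and the Suzuki groups, do not have such a degree. In type (2), we have $\deg g'_{[m]}\ne\nu-1$ by \eqref{eq:degder}. So Lemma \ref{lem:projective} leaves only $d=12$ and $d=24$. These are also the only possible degrees in type (5). In both cases $\nu=3$ and $\xi\in\F_4\setminus\F_2$.

For $d=24$ we have $Q=16$ and $\xi\in\F_Q$, so $17$ divides $\sharp G$. For $d=12$ we have $Q=8$ and $\xi\notin\F_Q$. Let $\xi+y$ be a root of $P-t$ close to $\xi$. By \eqref{eq:local}, its differences with the seven other such roots have valuation $8/7$ times that of $y$. So $7$ divides $\sharp G$. But $17$ does not divide the order of $\mathrm{PGL}_2(23)$ or $M_{24}$, and $7$ does not divide that of $\mathrm{PGL}_2(11)$, $M_{11}$ or $M_{12}$.

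There remain the unitary and Ree types, with $\ell$ odd because $d$ is even. We show that $I$ contains an elementary abelian $2$-group of rank at least $\rho$. The polynomial $x^{Q+1-m}(P(x+y)-P(x))$ in $y$ has coefficients in $k[[1/x]]$ and reduces to $y^Q+y$. By Hensel's lemma, $k((1/x))/E_0$ has a group of automorphisms isomorphic to $(\F_Q,+)$. Its fixed field has degree $\nu$, so it is $E_\nu$. Thus $E/E_\nu$ is elementary abelian of degree $Q/2\geqslant2$.

By \eqref{eq:swan} and \eqref{eq:degder}, $\Sw(E/E_\nu)=Q/2-1$. So each non-trivial character of this extension has Swan conductor $1$, and $E$ contains a root of $y^2+y=\lambda t^{1/\nu}$ for some $\lambda\in k^*$. The Galois closure of $E/E_0$ is elementary abelian over $E_\nu$. It contains the roots of $y^2+y=\zeta\lambda t^{1/\nu}$ for all $\zeta\in\F_{2^\rho}^*$, so its rank is at least $\rho$.

For odd $\ell$, the group $\mathrm{P\Gamma U}_3(\ell)$ is a cyclic extension of a group of $2$-rank $2$, and the groups of Ree type have Sylow $2$-subgroups of order $8$. Hence $\rho\leqslant3$, and $\ell^2-\ell+1\leqslant\nu\leqslant7$. This forces $d=28$ and $s=\rho=3$, a contradiction.
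\end{proof}

\section{Monodromy groups in arbitrary degree}\label{sec:even}

\begin{proposition}\label{prop:alternating}
If $f\in k[x]$ is $1$-reduced and has non-special degree $m$, then $G$ contains $\Alt_d$.
\end{proposition}

\begin{proof}
We may assume that $f$ is monic. Write $m=2^em_0$ with $m_0$ odd, and put $d_0=(m_0-1)/2$ and $\bar g=g_{[m_0]}$. Then $d_0\geqslant9$, and $d_0$ is not a power of $2$. Proposition \ref{prop:g} gives $m^{(1)}\leqslant2d<m$, that is,
\begin{equation}\label{eq:digits}
2^ed_0\leqslant d<2^ed_0+2^{e-1}.
\end{equation}

\medskip\noindent
\emph{Degeneration to the leading term.} Put $\varepsilon=1/a$, $\tau=t/a^m$ and $H(u)=a^{-m}g(a^2u)$. Then $H\in k[\varepsilon][u]$ reduces to $\bar g^{2^e}$ modulo $\varepsilon$, and $G$ is the Galois group of $H(u)-\tau$ over $k(\varepsilon,\tau)$. Extend the $\varepsilon$-adic valuation to the splitting field. The integral roots reduce onto the $d_0$ roots of $\bar g(u)=\tau^{1/2^e}$.

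The decomposition group surjects onto the automorphism group of the residue extension. By Proposition \ref{prop:monomial}, it induces at least $\Alt_{d_0}$ on these $d_0$ roots. So $\Alt_{d_0}$ is a section of $G$, that is, a quotient of a subgroup. If $u_1$ is an integral root, the same argument applies over $k(\varepsilon,u_1)$, whose residue field is $k(\bar u_1)$. It shows that $\Alt_{d_0-1}$ is a section of a point stabilizer of $G$.

If $e=0$, then $d=d_0$ and we are done. Assume from now on that $e\geqslant1$ and that $G$ does not contain $\Alt_d$. By Proposition \ref{prop:twotransitive}, $G$ is in the list of Section \ref{sec:monomials}. The inertia groups below are those of $g$ over $\overline K$, and are subgroups of $G$.

\medskip\noindent
\emph{The case where $d$ is odd.} By \eqref{eq:digits}, $e\geqslant2$ and $d\geqslant4d_0+1$. By Proposition \ref{prop:g}, the largest odd exponent of $f$ is $2d+1$. So a scalar multiple of $H'$ lies in $k[\varepsilon][u]$, has degree $d-1$, and reduces to $g_{[d]}^2$. Moreover $H'$ is a square in $\overline K[u]$, like every derivative. Hence $H$ has $(d-1)/2$ critical points. They are integral and reduce bijectively to the roots of $g_{[d]}$. Each is a double root of $H'$, so its ramification index is at most $3$.

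Critical points with the same critical value reduce into the same fibre of $\bar g$. Suppose that there are at most two finite branch points. Then the $(d-1)/2\geqslant2d_0$ roots of $g_{[d]}$ lie in two fibres of $\bar g$. So $d=4d_0+1=2m_0-1$ and $g_{[d]}=(\bar g+c_1)(\bar g+c_2)$. This gives $g_{[d]}'=(c_1+c_2)\bar g'$, whereas $\deg g_{[d]}'=2\deg\bar g'>0$ by \eqref{eq:degder}.

There are therefore at least three finite branch points. One of them has at most $(d-1)/6$ critical points above it, so its inertia group moves at most $(d-1)/2$ points. As $d$ is odd, this contradicts Lemma \ref{lem:GM}.

\medskip\noindent
\emph{The case where $d$ is even.} We have $d_0=\lfloor d/2^e\rfloor$. So $d$ is not a power of $2$, which excludes type (1). Type (4), and type (2) with $N=2$, are excluded because their point stabilizers are solvable. In type (5), the order of $\Alt_9$ is divisible by $3^4$, which leaves only $\mathrm{Co}_3$ with $d=276$. Then $d_0\geqslant9$ forces $d_0\geqslant17$, but $17$ does not divide the order of $\mathrm{Co}_3$.

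In type (3), we have $d=2^{N-1}(2^N\pm1)$. By \eqref{eq:digits}, the binary digit of $d$ of index $e-1$ is zero, and there are at least two ones above it. For either sign this forces $e\leqslant N-1$, so $d_0\geqslant2^N-1$. For $N\geqslant4$ we get
$$\sharp\Alt_{d_0}>2^{2N^2+N}>\sharp\Sp_{2N}(2),$$
which is absurd. The simple group $\Sp_6(2)$ has order $8\cdot\sharp\Alt_9$ and no proper subgroup of index at most $8$. So it does not have $\Alt_9$ as a section.

There remains type (2) with $N\geqslant3$. Since $d$ is even, $\ell$ is odd and $N\geqslant4$ is even. We have $d\ne40$, because $7$ does not divide the order of $\mathrm{PGL}_4(3)$. Let $\nu>1$ be the odd part of $d$. Lemma \ref{lem:projective} gives $\deg g'=\nu-1$, so there is a finite branch point.

A critical point of index $i$ is a root of the square $g'$ of multiplicity at least $\max(2,i-1)\geqslant2i/3$. So a non-trivial inertia element at a finite branch point moves at most $3(\nu-1)/2$ points. On the other hand, the fixed points of an element of prime order of $\PGaL_N(\ell)$ lie in its eigenspaces or in a subgeometry over a proper subfield. There are at most $(d-1)/\ell+1$ of them. Hence
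$$(d-1)(1-1/\ell)\leqslant3(\nu-1)/2.$$
This is false for $\ell=3$, where $\nu\leqslant d/4$. It is also false for $\ell\geqslant5$, since $\nu\leqslant d/2$.
\end{proof}

\section{The geometric monodromy group of $D_Vf$}\label{sec:higher}

We return to arbitrary $r$. If $g$ is separable, let $u_1,\ldots,u_d$ be the roots of $g(u)-t$ and choose $x_i$ with $T_V(x_i)=u_i$. The roots of $D_Vf(x)-t$ are the $x_i+v$ with $v\in V$. So its Galois group embeds in $V\wr\Sym_d=V^d\rtimes\Sym_d$. Put
$$V^d_0=\Bigl\{(v_i)\in V^d\ \Big|\ \sum v_i=0\Bigr\},\qquad\cN=V_0^d\rtimes\Alt_d.$$
The group $\cN$ is the commutator subgroup of $V\wr\Sym_d$, and the quotient is $V\times\{\pm1\}$.

\begin{theorem}\label{thm:monodromy}
Let $f\in k[x]$ and suppose that $\mu$ is not special. Then $f$ is $r$-reduced if and only if $D_Vf(x)-t$ is separable and its Galois group $\Gamma$ over $\overline K(t)$ contains $\cN$.
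\end{theorem}

\begin{proof}
Note that $d\geqslant9$, by \eqref{eq:digits} applied to the polynomial $F$ introduced below. If (L) fails, then $D_Vf$ is inseparable or $\Gamma$ preserves a partition of the roots into two blocks. If (R) fails, then $g$ is decomposable. Neither is possible if $\Gamma\supset\cN$, since $\cN$ is perfect and transitive, and $\Alt_d$ is primitive.

Conversely, suppose that $f$ is $r$-reduced, and put $E=\Gamma\cap V^d$.

We first show, for $r=1$, that $\Gamma$ induces at least $\Alt_d$ and that $E$ contains a non-constant vector. The image of $\Gamma$ in $\Sym_d$ is a transitive normal subgroup of $G$. It contains $\Alt_d$ by Proposition \ref{prop:alternating}. Suppose that $E$ contains only constant vectors, so that it is central of order at most $2$. Let $\Pi$ be the commutator subgroup of the preimage of $\Alt_d$ in $\Gamma$. Then $\Pi$ is $\Alt_d$ or its Schur double cover. In both cases the preimage of $\Alt_{d-1}$ in $\Pi$ is perfect. So the stabilizer of $u_1$ in $\Pi$ fixes $x_1$, and $\Pi$ has two orbits on the $2d$ roots. As $\Pi$ is normal in $\Gamma$, these orbits are blocks. By L\"uroth's theorem, $D_af$ is a quadratic polynomial in some $h\in\overline K[x]$. This contradicts (L).

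Now let $r$ be arbitrary, and let $k_1$ be the algebraic closure of $k(a_1,\ldots,a_{r-1})$ in $\overline K$. Write $D_Wf=F(T_W(x))$ with $F\in k_1[x]$. The degree $\mu/2^{r-1}$ of $F$ is not special. The element $a=T_W(a_r)$ is transcendental over $k_1$, and
$$D_Vf(x)=(D_aF)(T_W(x)).$$
Conditions (L) and (R) for $f$ imply that $F$ is $1$-reduced. The Galois group of $D_aF-t$ over $\overline K(t)$ is the image of $\Gamma$ in $(V/W)\wr\Sym_d$. By the case $r=1$ over $k_1$, the group $\Gamma$ induces at least $\Alt_d$, and some vector of $E$ is non-constant modulo $W$. The same holds for every hyperplane of $V$, because $\mathrm{GL}_r(\F_2)$ acts on $K$ and preserves $D_Vf$.

The subspace $E$ is stable under $\Alt_d$. Let $U$ be the subspace of those $v\in V$ for which $(v,v,0,\ldots,0)\in E$. Let $(v_i)\in E$, and apply to it first $1+(1\,2)(3\,4)$ and then $1+(1\,5\,6)$. The result has exactly two possibly non-zero coordinates, both equal to $v_1+v_2$. By double transitivity, all the sums $v_i+v_j$ lie in $U$. So $U$ is contained in no hyperplane of $V$. Hence $U=V$ and $E\supset V_0^d$.

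Finally, $\Gamma/V_0^d$ is a subgroup of $V\times\Sym_d$ whose projection to $\Sym_d$ contains $\Alt_d$. Its commutator subgroup is $\Alt_d$, so $\Gamma\supset\cN$.
\end{proof}

The case $r=1$ also applies to the surfaces used in the study of exceptional APN polynomials \cite{AMR}.

\begin{corollary}
If $f$ is $1$-reduced and has non-special degree, then
$$\frac{f(x)+f(y)+f(z)+f(x+y+z)}{(x+y)(x+z)(y+z)}$$
is irreducible over $k$.
\end{corollary}

\begin{proof}
With $z=x+a$, the numerator is $D_af(x)+D_af(y)$. The stabilizer of $x_1$ in $\cN$ is transitive on the roots other than $x_1$ and $x_1+a$. So the quotient is irreducible over $k(a)$. It has no factor $a+c$ with $c\ne0$, by (R). It has no factor $a$, since $f'$ is non-constant by (L).
\end{proof}

\section{Main theorem}\label{sec:main}

We use the Chebotarev theorem in the following form, which results from the Lang--Weil estimate (see for instance \cite{Entin}). Let $f\in\F_q[x]$ have degree $m$, with $g$ separable. Let $A$ and $A^\circ$ be the Galois groups of $D_Vf(x)-t$ over $\F_q(a_1,\ldots,a_r,t)$ and over $\overline\F_q(a_1,\ldots,a_r,t)$. Let $\Phi\subset A$ be the coset of $A^\circ$ inducing the Frobenius on the constants. Then the proportion of $(\alpha_1,\ldots,\alpha_r,\beta)\in\F_q^{r+1}$ for which
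\begin{equation}\label{eq:main}
D_{\alpha_1}\cdots D_{\alpha_r}f(x)=\beta
\end{equation}
has exactly $i$ solutions in $\F_q$ equals the proportion of elements of $\Phi$ with $i$ fixed points, up to $O(q^{-1/2})$. The constant depends only on $m$ and $r$.

\begin{theorem}\label{thm:main}
Let $m,r\geqslant1$. There is a constant $C$ with the following property. Let $q=2^n\geqslant C$ and let $f\in\F_q[x]$ be $r$-reduced of degree $m$. Suppose that $\mu$ is not special, as is the case whenever $m$ is $r$-admissible. Then:

(i) $\delta^r(f)\geqslant2^r(d-2)$.

(ii) If $n$ is even and $f\in\F_{2^{n/2}}[x]$, then $\delta^r(f)\geqslant2^rd$.

(iii) Let $p_j$ be the proportion of $(\alpha_1,\ldots,\alpha_r,\beta)$ for which \eqref{eq:main} has exactly $2^rj$ solutions, and let $\lambda=2^{-r}$. Then
$$\sum_{j\geqslant0}\Bigl|p_j-\exp(-\lambda)\frac{\lambda^j}{j!}\Bigr|\leqslant\frac5{(d-1)!}+\frac C{\sqrt q}.$$
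\end{theorem}

In the other direction, $\delta^r(f)\leqslant2^rd$ unless a derivative along independent $\alpha_1,\ldots,\alpha_r\in\F_q$ is constant, in which case $\delta^r(f)=q$. For $r=1$ this exception is excluded by (R).

\begin{proof}
By Theorem \ref{thm:monodromy} we have $A^\circ\supset\Gamma\supset\cN$, so $\Phi$ is a union of cosets of $\cN$. Every coset contains an element $((v,0,\ldots,0),\sigma)$ with $\sigma=1$ or $\sigma=(1\,2)$. Such an element fixes at least $2^r(d-2)$ roots. The tuples with dependent $\alpha_i$ have proportion $O(1/q)$, so (i) follows from the Chebotarev theorem.

In case (ii), consider the two Galois groups over $\F_{2^{n/2}}$. Their quotient is a cyclic section of $V\times\{\pm1\}$, so its order is at most $2$. Over $\F_q$ we therefore have $\Phi=A^\circ$. This coset contains the identity, which gives (ii).

For (iii), let $X$ be the number of blocks $x_i+V$ fixed pointwise by a uniformly chosen element of a coset of $\cN$. This element has $2^rX$ fixed points. Let $M_i$ be the mean of $X(X-1)\cdots(X-i+1)$. For $i\leqslant d-2$, any $i$ given blocks are fixed pointwise with probability $\lambda^i(d-i)!/d!$, so $M_i=\lambda^i$. For every $i$, comparison with the full wreath product gives $0\leqslant M_i\leqslant2^{r+1}\lambda^i$. The Poisson law has factorial moments $\lambda^i$, and
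$$\mathrm{Prob}(X=j)=\sum_{i\geqslant j}(-1)^{i-j}\binom ij\frac{M_i}{i!}.$$
So the $\ell^1$-distance between the two laws is at most
$$\sum_{i\geqslant d-1}\frac{2^i\,2^{r+1}\lambda^i}{i!}\leqslant\sum_{i\geqslant d-1}\frac4{i!}\leqslant\frac5{(d-1)!}.$$
We average over the cosets contained in $\Phi$ and apply the Chebotarev theorem.
\end{proof}

\section{The degrees congruent to $7$ modulo $8$}\label{sec:seven}

The gap between (i) and (ii) in Theorem \ref{thm:main} comes from the characters of $V\times\{\pm1\}$. We end with a case where they can be computed. The result applies to $m=39,47,55,71,79,\ldots$

\begin{theorem}\label{thm:seven}
Let $m\equiv7\pmod8$ be a positive integer which is not of the form $2^s-1$ or $(4^s+5)/3$. For $n$ sufficiently large, every $f\in\F_{2^n}[x]$ of degree $m$ satisfies $\delta^2(f)=m-3$.
\end{theorem}

\begin{proof}
Take $r=2$ and write $a,a'$ for $a_1,a_2$. We have $m=4d+3$ with $d$ odd, and $\mu=m-1$ is not special by the assumption on $m$. So $f$ is $2$-reduced by Lemma \ref{lem:criteria}. The leading coefficient of $g$ is $aa'(a+a')$ times that of $f$, so $\delta^2(f)\leqslant m-3$. By the Chebotarev theorem, it suffices to prove that $A=A^\circ$.

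Suppose not. Since $A^\circ\supset\cN$, some character $\omega=\chi\cdot\sgn^i$ of $V\times\{\pm1\}$ cuts out the constant quadratic extension of $\F_q(a,a',t)$. We may assume that $f$ is monic. Replace $(x,a,a',t)$ by $(x/\varepsilon,a/\varepsilon,a'/\varepsilon,t/\varepsilon^m)$ and let $\varepsilon$ tend to $0$. The polynomial $\varepsilon^m(D_Vf-t)$ keeps its degree and stays separable. So $\omega$ also cuts out the constant quadratic extension for $x^m$, and we may assume that $f=x^m$.

The factor $V$ records the action on $\sum x_i$, which is a root of $T_V(x)=\sum u_i$. By \cite[Lemma 6.2]{AH},
$$\sum u_i=\begin{cases}0&\text{if }m\equiv15\pmod{16},\\(a^2+aa'+a'^2)^2&\text{if }m\equiv7\pmod{16}.\end{cases}$$
In the first case $\chi$ is trivial on $A$. In the second case, suppose that $\chi\ne1$. Up to a change of basis of $V$, it cuts out the extension
$$y^2+y=\frac{a^2+aa'+a'^2}{a'(a+a')}.$$
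This extension does not involve $t$. It is non-trivial over $k(a,a')$, because of the simple pole along $a'=0$. So $\chi$ is non-trivial on the decomposition group of $A^\circ$ at $t=\infty$. But $\sgn$ is trivial on this group, since $g-t$ splits over $k(a,a')((1/t))$ in a cyclic extension of odd degree $d$. Hence $\omega$ is non-trivial on $A^\circ$, a contradiction. In both cases we conclude that $\omega=\sgn$ on $A$.

Now put $a=1$ and $t=a't'$, and specialize $a'$ and $t'$ to $0$. Then $T_V$ becomes $(x^2+x)^2$, and $D_Vx^m/a'$ becomes $(D_1x^{2d+1})^2$. So $(g-t)/a'$ becomes the separable polynomial $g_{[2d+1]}$ of degree $d$. Its roots are the $\zeta^j/(1+\zeta^j)^2$ for $1\leqslant j\leqslant d$, where $\zeta$ has order $2d+1$. Squaring permutes them by
$$j\mapsto\min(2j,\,2d+1-2j).$$
In the sequence $2,4,\ldots,d-1,d,d-2,\ldots,1$, each value $v$ precedes exactly $\lfloor v/2\rfloor$ smaller values. So this permutation has $(d^2-1)/4$ inversions, and it is even. The Frobenius at this rational point is therefore even. Thus $\sgn$ cannot cut out the constant quadratic extension, and $A=A^\circ$.
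\end{proof}

\end{document}
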